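\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\NP}{{\sf NP}}

\title{Forbidden Subgraphs and Problems Tractable\\ on Subcubic Graphs: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $H$-subgraph-free if none of its subgraphs is isomorphic to $H$. Johnson, Martin, Pandey, Paulusma, Smith and van Leeuwen studied {\sc (Independent) Feedback Vertex Set}, {\sc Connected Vertex Cover}, {\sc Colouring} and {\sc Matching Cut} on such graphs. Their central theorem says that every connected subcubic graph other than $K_4$ has a minimum feedback vertex set that is independent, and that one can be found in polynomial time.

We give a short proof of this theorem, including its refinement on the degrees of the chosen vertices. At most two greedy passes over the graph turn any feedback vertex set into an independent one that is no larger. We also give short proofs of the two other theorems behind their classifications: the algorithms for $S_{1,1,q,r}$-subgraph-free graphs and the hardness result for $S_{2,2,2,2}$-subgraph-free graphs.
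\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A graph is \emph{$H$-subgraph-free} if it has no subgraph, induced or not, isomorphic to $H$. It is \emph{subcubic} if all its degrees are at most~$3$. The framework of~\cite{I} settles the complexity, on $H$-subgraph-free graphs, of problems that are tractable for bounded treewidth, hard on subcubic graphs, and still hard after edges are subdivided. Johnson et al.~\cite{III} went on to consider \emph{C13-problems}, which are tractable both for bounded treewidth and on subcubic graphs. Their classifications rest on three theorems, proved by a reduction to cacti, an analysis of how a long path meets a short cycle, and a reduction from a satisfiability problem. We consider the following question.

\medskip
\noindent
{\it Do these theorems have short and direct proofs?}

\medskip
\noindent
We first define the problems. A \emph{feedback vertex set} is a set of vertices that meets every cycle. A \emph{vertex cover} is a set of vertices that meets every edge, and it is \emph{connected} if it induces a connected subgraph. Given a graph and an integer $k$, the problems {\sc Feedback Vertex Set}, {\sc Independent Feedback Vertex Set} and {\sc (Connected) Vertex Cover} ask for a set of the named kind with at most $k$ vertices, and {\sc Colouring} asks for a proper colouring with at most $k$ colours. {\sc Matching Cut} asks whether a connected graph can be disconnected by deleting the edges of a matching.

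\subsection{Our Results}

Following~\cite{III}, we call a connected graph a \emph{very nice cactus} if each of its vertices lies on exactly one cycle. In Section~\ref{s-subcubic} we prove the main theorem of~\cite{III} in its strong form (Theorems~2 and~10 there). The graph $K_4$ must be excluded, as it has no independent feedback vertex set.

\begin{theorem}\label{t-main}
Every connected subcubic graph $G\neq K_4$ has a minimum feedback vertex set that is independent. There is such a set consisting of vertices of degree~$3$ if and only if $G$ is not a very nice cactus. These sets can be found in polynomial time.
\end{theorem}

The idea is to push all defects of a feedback vertex set towards a root. One pass leaves a defect only at the root, and what remains is to choose the root well.

The \emph{subdivided star} $S_{a,b,c,d}$ consists of four paths of lengths $a,b,c,d$, its \emph{tentacles}, that start at a common vertex, its \emph{centre}, and are otherwise disjoint. In Sections~\ref{s-structure} and~\ref{s-algorithms} we prove Theorem~4 of~\cite{III}. The simplification here comes from bounding the lengths of cycles rather than of paths.

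\begin{theorem}\label{t-algo}
For fixed $q,r\geq 1$, each of {\sc Feedback Vertex Set}, {\sc Independent Feedback Vertex Set}, {\sc Connected Vertex Cover}, {\sc Colouring} and {\sc Matching Cut} has a polynomial-time algorithm on $S_{1,1,q,r}$-subgraph-free graphs.
\end{theorem}

In Section~\ref{s-hardness} we prove Theorem~5 of~\cite{III} by a direct reduction from {\sc Vertex Cover}.

\begin{theorem}\label{t-hard}
On $S_{2,2,2,2}$-subgraph-free graphs of maximum degree~$4$, both {\sc Feedback Vertex Set} and {\sc Independent Feedback Vertex Set} are \NP-complete.
\end{theorem}

\subsection{State of the Art}

The classifications in~\cite{III} combine these three theorems with earlier results, and we leave that short deduction unchanged. We use no lemma of~\cite{III}. Apart from Menger's Theorem and basic graph searching, we need only the following classical results.

\begin{theorem}\label{t-known}
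\leavevmode
\begin{enumerate}
\item[(i)] On subcubic graphs, a minimum feedback vertex set and a minimum connected vertex cover can be found in polynomial time~\cite{UKG}, and {\sc Colouring}~\cite{Br} and {\sc Matching Cut}~\cite{Ch} are polynomial-time solvable.
\item[(ii)] The five problems of Theorem~\ref{t-algo} are polynomial-time solvable on every class of bounded treewidth~\cite{ALS,Bo}.
\item[(iii)] {\sc Vertex Cover} is \NP-complete on subcubic graphs~\cite{GJS}. Subdividing an edge twice increases the minimum size of a vertex cover by exactly one~\cite{Po}.
\end{enumerate}
\end{theorem}

The first sentence of Theorem~\ref{t-main} is older than~\cite{III}: it follows from the case of maximum degree~$3$ of a theorem of Catlin and Lai~\cite{CL}. Their theorem was generalised in~\cite{Ma,FMW,RT}. These results hold for larger maximum degree too, but do not include the refinement on degrees, which is due to~\cite{III} and is needed for Theorem~\ref{t-algo}. The proof in~\cite{RT} takes an extremal set and follows a chain of exchanges until the chain meets itself. The proof in~\cite{III} grows a nonseparating independent set until a cactus remains, and then repairs the solution by cases on how a deleted vertex attaches to the cactus. We need neither construction.

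Several of our ingredients are borrowed. Treating the vertices in order towards a root is the device of Lov\'asz's proof of Brooks' Theorem~\cite{Lo}. Linear-time algorithms that partition a subcubic graph into an independent set and a forest, with no control on their sizes, are given in~\cite{AFH,BDFJP}. From~\cite{III} we take the exchange of a vertex for a neighbour, the count of vertices of degree~$3$ in a very nice cactus, the use of two edge-disjoint paths from a vertex of degree at least~$4$, and the way the five problems are split at bridges. Representing an edge by a triangle is the usual undirected form of the reduction in~\cite{Ka}.

\section{Subcubic Graphs: Independent Feedback Vertex Sets}\label{s-subcubic}

Call a set of vertices \emph{good} if it is independent and all its vertices have degree~$3$.

\begin{lemma}\label{l-pass}
Let $G$ be a connected subcubic graph with a vertex $z$ and a feedback vertex set $F$. In linear time we can find a feedback vertex set $F'$ such that $|F'|\leq |F|$ and $F'\setminus\{z\}$ is good.
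\end{lemma}

\begin{proof}
Use breadth-first search to order the vertices as $v_1=z,v_2,\dots,v_n$, so that each $v_i$ with $i\geq 2$ has an earlier neighbour $p_i$. For $i=n,n-1,\dots,2$, apply this rule:
\begin{quote}
if $v_i\in F$, and $v_i$ has degree at most~$2$ or has a later neighbour in $F$, then replace $F$ by $(F\setminus\{v_i\})\cup\{p_i\}$.
\end{quote}
A cycle avoiding the new set would have to pass through $v_i$, but $v_i$ has at most one neighbour outside the new set. So $F$ remains a feedback vertex set, and it does not grow. After step $i$, the set $F\cap\{v_i,\dots,v_n\}$ never changes. Hence every vertex of the final set other than $z$ has degree~$3$ and has no later neighbour in that set.
\end{proof}

We need one count. Consider a subcubic very nice cactus with $k$ cycles. Contracting the cycles gives a tree, so there are $k-1$ bridges. They form a matching, and their ends are exactly the vertices of degree~$3$. Therefore:
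\begin{equation}\label{e-cactus}
\parbox{0.85\textwidth}{at least $3k-2(k-1)=k+2$ vertices have degree~$2$; and a good set has at most $k-1$ vertices, so is not a feedback vertex set.}
\end{equation}

The second part of~\eqref{e-cactus} is the ``only if'' of Theorem~\ref{t-main}. The rest of Theorem~\ref{t-main} follows by applying the next result to a minimum feedback vertex set. Theorem~\ref{t-known}(i) is used only to compute that initial set.

\begin{theorem}\label{t-convert}
Let $G\neq K_4$ be a connected subcubic graph with a feedback vertex set $F$. In linear time we can find an independent feedback vertex set of size at most $|F|$, which is good unless $G$ is a very nice cactus.
\end{theorem}

\begin{proof}
Let $c(v)$ be the number of edges at $v$ that lie on a cycle, so $c(v)\in\{0,2,3\}$. If $c(a)=3$, then $G-a$ is connected, because each of its components receives at least two of the three edges at $a$. Moreover, \emph{adding $a$ to a good feedback vertex set of $G-a$ gives a good feedback vertex set of $G$}, because a vertex of degree~$3$ in $G-a$ is not adjacent to $a$. Below, $F'$ is the set given by Lemma~\ref{l-pass} for the vertex $z$.

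\medskip
\noindent
{\bf Case 1.} \emph{Some vertex $z$ has $c(z)=0$.}
As $z$ lies on no cycle, $F'\setminus\{z\}$ is a good feedback vertex set.

\medskip
\noindent
{\bf Case 2.} \emph{The only value of $c$ is $2$; that is, $G$ is a very nice cactus.}
By~\eqref{e-cactus} we can choose $z$ of degree~$2$. Either $F'$ is independent, or it contains $z$ and a neighbour of $z$. In the latter case $F'\setminus\{z\}$ is an independent feedback vertex set.

\medskip
\noindent
{\bf Case 3.} \emph{The values of $c$ are $2$ and $3$.}
As $G$ is connected, it has an edge $az$ with $c(a)=3$ and $c(z)=2$. This is one of the two edges counted by $c(z)$, so $z$ lies on no cycle of $G-a$. If $z\notin F'$, then $F'$ is good. Otherwise $F'\setminus\{a,z\}$ is a feedback vertex set of $G-a$ that is smaller than $F$. Apply Case~1 to this set and $G-a$, and add $a$.

\medskip
\noindent
{\bf Case 4.} \emph{The only value of $c$ is $3$.}
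Choose any $a\in F$. The graph $G-a$ has exactly three vertices of degree~$2$. If it were a very nice cactus, then by~\eqref{e-cactus} it would be a triangle, and $G$ would be $K_4$. So Case~1 or Case~3 holds for $G-a$. Apply it to $F\setminus\{a\}$, and add $a$.

\medskip
\noindent
Bridges can be found in linear time, and Lemma~\ref{l-pass} is used at most twice.
\end{proof}

\section{Excluding a Subdivided Star: Structure}\label{s-structure}

The \emph{pieces} of a graph $G$ are the components left when all its bridges are deleted. Each cycle lies in one piece. Call a vertex \emph{large} if it has degree at least~$4$ in $G$.

\begin{theorem}\label{t-structure}
Let $G$ be $S_{1,1,q,r}$-subgraph-free and let $s=q+r$. If a piece $B$ of $G$ contains a large vertex, then every cycle of $B$ has length less than $6s$, and $B$ has treewidth less than $6s$.
\end{theorem}

\begin{proof}
We first show that \emph{every cycle $C$ through a large vertex $v$ has length less than $3s$}. Let $N$ consist of four neighbours of $v$, including the two ends of the path $C-v$. The vertices of $N$ cut this path into at most three subpaths, each of which meets $N$ exactly in its two ends. If $|C|\geq 3s$, then one of these subpaths has at least $s$ edges. It contains disjoint paths on $q$ and $r$ vertices that start at its two ends. Together with $v$ and the other two vertices of $N$, they form an $S_{1,1,q,r}$, a contradiction.

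Now let $C$ be a cycle of $B$ with no large vertex. By Menger's Theorem, every large vertex $v$ of $B$ is the start of two edge-disjoint paths $P$ and $Q$, each meeting $C$ only in its last vertex. Choose $v$, $P$ and $Q$ so that the total length of the paths is minimum. A common vertex $u\neq v$ of $P$ and $Q$ would be incident with four edges of $P\cup Q\cup C$. It would then be large, hence not on $C$, and a better choice than $v$. So $P$ and $Q$ meet only in $v$. With the longer arc of $C$ between their ends, they form a cycle through $v$ of length more than $|C|/2$. Thus $|C|<6s$.

The bound on treewidth is a standard consequence (see also~\cite{Bi}). In a depth-first search tree of $B$, every edge of $B$ joins a vertex to one of its $6s-2$ nearest ancestors. Giving each vertex the bag that consists of itself and these ancestors yields a tree decomposition.
\end{proof}

\section{Excluding a Subdivided Star: Algorithms}\label{s-algorithms}

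\begin{proof}[Proof of Theorem~\ref{t-algo}]
Let $G$ be the input graph and let $s=q+r$. For a piece $B$, let $B^+$ be $B$ together with its incident bridges, which become pendant edges. By Theorem~\ref{t-structure}, either $B$ and $B^+$ are both subcubic, or both have treewidth less than $6s$. So Theorem~\ref{t-known} applies to them, and it remains to combine the solutions.

For {\sc Feedback Vertex Set}, take the union of minimum solutions for the pieces.

For {\sc Independent Feedback Vertex Set}, call a piece \emph{special} if it has no large vertex and is neither a cycle nor $K_4$. A very nice cactus that is subcubic and bridgeless is a cycle. So Theorem~\ref{t-main} gives, for each special piece $B$, a minimum feedback vertex set that is good in $B$. Its vertices have three neighbours in $B$, hence none outside $B$. Delete all special pieces to obtain a graph $G'$. Its pieces, and therefore $G'$ itself, have treewidth less than $6s$, so we can solve the problem on $G'$. Any solution for $G$ restricts to solutions for $G'$ and for the special pieces. Thus, if $G'$ has no solution, neither has $G$. Otherwise, a minimum solution for $G'$ together with the sets found above is a minimum solution for $G$.

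For {\sc Connected Vertex Cover}, isolated vertices can be ignored, and there is no solution if two components have edges. So assume that $G$ is connected and has at least three vertices. In such a graph every connected vertex cover contains every cutvertex, and hence a minimum one contains no vertex of degree~$1$. For each piece $B$ other than a single vertex of degree~$1$ in $G$, compute a minimum connected vertex cover $W_B$ of $B^+$. It lies in $B$ and contains every vertex of $B$ that is incident with a bridge. So the union of the sets $W_B$ is a connected vertex cover of $G$. This union is minimum. Indeed, if $W$ is any connected vertex cover of $G$, then $W\cap V(B)$ also contains those vertices, and so covers $B^+$; and it is connected because no path between two vertices of $B$ leaves $B$.

For {\sc Colouring}, the case $k\leq 1$ is trivial. For $k\geq 2$, the graph $G$ is $k$-colourable exactly when all its pieces are, as we may permute the colours on one side of a bridge.

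For {\sc Matching Cut}, a bridge is a solution, and a connected graph without bridges is a single piece.
\end{proof}

\section{Excluding a Subdivided Star: Hardness}\label{s-hardness}

\begin{proof}[Proof of Theorem~\ref{t-hard}]
Membership in \NP{} is clear. Let $J$ be obtained from a subcubic graph by subdividing every edge twice. Let $m\geq 1$ be the number of edges of $J$, and let $\tau$ be the minimum size of a vertex cover of $J$. By Theorem~\ref{t-known}(iii), computing $\tau$ is \NP-hard. We build a graph $G$ as follows:
\begin{itemize}
\item for each vertex $u$ of $J$, take two adjacent vertices $w_u$ and $w'_u$;
\item for each edge $e=uv$ of $J$, take a triangle on new vertices $x_e$, $y_{e,u}$ and $y_{e,v}$;
\item join each vertex $y_{e,u}$ to $w_u$ and $w'_u$.
\end{itemize}

The maximum degree of $G$ is $4$. Every vertex $a$ of degree~$4$ has a neighbour $b$ whose other neighbours are all adjacent to $a$: for $y_{e,u}$ take $x_e$, and for one of $w_u,w'_u$ take the other. If $a$ were the centre of an $S_{2,2,2,2}$, then each of its neighbours would start a tentacle, and the tentacle starting at $b$ could not be continued. So $G$ is $S_{2,2,2,2}$-subgraph-free. It now suffices to show that every feedback vertex set of $G$ has size at least $m+\tau$, and that some independent one has size $m+\tau$.

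Let $F$ be a feedback vertex set of $G$. Let $X$ be the set of those $u$ for which $F$ meets $\{w_u,w'_u\}$, and let $t$ be the number of edges of $J$ with no end in $X$. If $u\notin X$, then $F$ contains every $y_{e,u}$. So $F$ has a vertex in the triangle of each edge, and two vertices in the triangles of those $t$ edges. Hence $|F|\geq m+t+|X|\geq m+\tau$.

Conversely, let $X$ be a minimum vertex cover of $J$. Every cycle of $J$ has a vertex of degree~$2$, and by minimality $X$ cannot contain this vertex and both its neighbours. So $J[X]$ is a forest. Select $w_u$ for each $u\in X$. For each edge $e$, select $y_{e,u}$ if $e$ has an end $u\notin X$, and select $x_e$ otherwise. The $m+\tau$ selected vertices are independent. Deleting them leaves a subdivision of $J[X]$ with pendant paths attached, together with isolated edges $w_uw'_u$ for $u\notin X$. This is a forest.
\end{proof}

\section{Conclusions}

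We have given short proofs of the three theorems on which the classifications of~\cite{III} depend. In particular, on a connected subcubic graph other than $K_4$, a minimum feedback vertex set can be made independent in linear additional time.

Our structural step is tailored to these theorems. Theorem~\ref{t-structure} gives a bound on treewidth that is linear in $q+r$, whereas the corresponding step of~\cite{III} gives a quadratic bound on the stronger parameter treedepth. We do not need the treedepth bound and have not reproved it. Eagling-Vose et al.~\cite{EJLMP} use it in their extension of the algorithms for {\sc Colouring} and {\sc Feedback Vertex Set} to $S_{1,p,q,r}$-subgraph-free graphs. It would be interesting to know whether their proofs can also be shortened by working with cycles.

\end{document}
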